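\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\M}{\mathcal M(\varphi)}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Commutator subgroups of full groups]{Commutator subgroups of full
groups: a short proof of the Bezuglyi--Medynets theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05, Secondary 20E32}
\keywords{Cantor minimal system, full group, simple group, spatial
realization, flip conjugacy, orbit equivalence}

\begin{abstract} Bezuglyi and Medynets proved that, for a Cantor minimal
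system $(X,\f)$, the commutator subgroups $D([\f])$ and $D([[\f]])$ are
simple and classify $\f$ up to orbit equivalence and flip conjugacy,
respectively. We give a short self-contained proof. The main new step
concerns the spatial realization of a group isomorphism: we write down the
graph of the implementing homeomorphism and verify it using compactness,
minimality, and one lemma on elements of orders two and three. No Boolean
algebras, ultrafilters, or Kakutani--Rokhlin partitions are needed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dye \cite{dye}, the orbits of an ergodic measure-preserving
action can be recovered from its full group, regarded as an abstract group.
Giordano, Putnam, and Skau \cite{gps} found two versions of this theorem for
a Cantor minimal system $(X,\f)$: the full group $[\f]$ classifies $\f$ up to
orbit equivalence, while the topological full group $[[\f]]$, or its subgroup
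$[[\f]]_0$, classifies $\f$ up to flip conjugacy. Matui \cite{matui:2006}
showed that the commutator subgroup $D([[\f]])$ is simple. Bezuglyi and
Medynets \cite[Theorems 3.4, 5.2, and 5.13]{bm} then proved that both
classifications are achieved by simple groups:
\begin{itemize}
\item[(I)] The groups $D([\f])$ and $D([[\f]])$ are simple, and they lie in
every non-trivial normal subgroup of $[\f]$ and $[[\f]]$, respectively.
\item[(II)] The isomorphism class of $D([\f])$ is a complete invariant of
orbit equivalence.
\item[(III)] The isomorphism class of each of the groups $D([[\f]])$,
$[[\f]]_0$, and $[[\f]]$ is a complete invariant of flip conjugacy.
\end{itemize}

The main difficulty in (II) and (III) is to show that an abstract
isomorphism is implemented by a homeomorphism. The usual method has three
stages. One describes in group terms the subgroup of elements supported in a
given set, obtains from this an isomorphism between ordered families of open
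sets, and finally recovers the points. This is the scheme of \cite{gps}, of
\cite{bm} and \cite{medynets}, which follow Fremlin
\cite[Theorem 384D]{fremlin}, and of \cite{matui:2015}. One can also appeal
to the more general theorem of Rubin \cite{rubin}. The shortest proof of it
that we know, due to Belk, Elliott, and Matucci \cite{bem}, goes through the
same stages, by means of an algebraic disjointness relation, a poset of
regular supports, and equivalence classes of ultrafilters. A different route
was found by Matte Bon \cite{mattebon}. It rests on a classification of
confined subgroups and applies to general homomorphisms.

The purpose of this paper is to prove (I)--(III) without these tools. Given
an isomorphism $\alpha$, consider the pairs $(x,y)$ such that $\alpha(t)$
fixes $y$ for every involution $t$ that is trivial near $x$. They form a
closed invariant set. We observe that, by minimality, this set is the graph
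of the required homeomorphism as soon as it is \emph{non-empty} (Theorem
\ref{Spatial}). The three stages are thus replaced by the search for a single
fixed point, which is supplied by Lemma \ref{TwoThree} and compactness. That
lemma borrows from Fremlin's proof the idea of considering elements which
commute with their conjugates in a centralizer. Recovering points from
stabilizers is an idea that goes back to Whittaker \cite{whittaker} and
Filipkiewicz \cite{filipkiewicz}, and it also underlies \cite{mattebon}.

The argument is the same for $[\f]$ and $[[\f]]$. In Section
\ref{Section_Flip} it gives both (II) and (III) (Theorems
\ref{OrbitEquivalence} and \ref{FlipConjugacy}). In particular, we do not
need the fact, used for (II) in \cite{bm}, that all involutions of $[\f]$
with clopen support lie in $D([\f])$. We do not treat the by-product of that
part of \cite{bm}, the factorization of $\f$ into three involutions.

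Statement (I) is proved in Section \ref{Section_Commutator}, again for both
groups at once. We show that any element can be pushed into any non-empty
clopen set by multiplying it by $3$-cycles (Lemma \ref{Localization}). This
replaces the two separate fragmentation arguments of \cite[Lemma 3.2]{bm},
and it identifies the commutator subgroup with the alternating group of
Nekrashevych \cite{nekrashevych}, whose proof of simplicity we then follow.
Two known facts are needed, a comparison lemma of Glasner and Weiss
\cite{gw} and a theorem of Boyle \cite{boyle}. We include short proofs of
both, so that no step depends on the literature on full groups.

\section{Preliminaries}\label{Section_Preliminaries}

A {\it Cantor minimal system} $(X,\f)$ consists of a Cantor set $X$ and a
homeomorphism $\f$ of $X$ all of whose orbits are dense. Every orbit then
meets every non-empty open set in infinitely many points. The {\it full
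group} $[\f]$ consists of the homeomorphisms of the form
$g(x)=\f^{n_g(x)}(x)$ with $n_g:X\to\mathbb Z$. Those with $n_g$ continuous
form the {\it topological full group} $[[\f]]$. Throughout, $F$ stands for
either of these two groups.

We put $\supp(g)=\{x: g(x)\neq x\}$ and say that $g$ is {\it supported in}
$U$ if $\supp(g)\subseteq U$. Homeomorphisms with disjoint supports commute,
and commuting homeomorphisms preserve each other's supports. We write
$[g,h]=ghg^{-1}h^{-1}$, and $D(G)$ is the commutator subgroup of a group $G$.

Let $\M$ be the set of $\f$-invariant Borel probability measures. Each
$\mu\in\M$ is positive on non-empty open sets, by minimality. It is preserved
by every $g\in[\f]$, as one sees by splitting $X$ into the closed sets
$\{n_g=n\}$. The group $[[\f]]_0$ is the common kernel of the homomorphisms
$g\mapsto\int n_g\,d\mu$, $\mu\in\M$, from $[[\f]]$ to $\mathbb R$ (they in
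fact coincide \cite[Section 5]{gps}). Thus
$D([[\f]])\subseteq[[\f]]_0\subseteq[[\f]]$.

By an {\it embedding} of a non-empty clopen set $B$ we mean an injection
$s:B\to X$ that agrees with an element of $F$ on each set of some finite
clopen partition of $B$. Let $s_1,\ldots,s_n$ be embeddings of $B$ with
disjoint images. For a permutation $p\in S_n$, put
\begin{equation}\label{hat}
\widehat p\,(s_i(x))=s_{p(i)}(x)\quad(x\in B,\ 1\leq i\leq n),\qquad
\widehat p=\id\ \mbox{ elsewhere}.
\end{equation}
Then $p\mapsto\widehat p$ is an injective homomorphism from $S_n$ to $F$.

\begin{definition}[cf.\ \cite{nekrashevych}] For $n=3$ and $p=(1\,2\,3)$, we
denote $\widehat p$ by $(s_1,s_2,s_3)$ and call it a {\it $3$-cycle}. The
subgroup of $F$ generated by all $3$-cycles is denoted by $A(F)$.
\end{definition}

The subgroup $A(F)$ is normal, since $g(s_1,s_2,s_3)g^{-1}=(gs_1,gs_2,gs_3)$.
It contains $\widehat p$ whenever $p$ is even. Also $A(F)\subseteq D(F)$,
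because $(1\,2\,3)$ is a commutator in $S_3$.

\begin{lemma}\label{Extension} Let $S$ be a finite subset of a $\f$-orbit
and let $W\supseteq S$ be open. Every even permutation of $S$ extends to an
element of $A(F)$ that has the same order and is supported in $W$.
\end{lemma}
{\it Proof.} Write $S=\{\f^{k_1}(x),\ldots,\f^{k_n}(x)\}$ and apply
(\ref{hat}) to $s_i=\f^{k_i}|B$, where $B$ is a small clopen neighborhood
of $x$. \hfill$\square$

\begin{corollary}\label{Supply} (1) For every non-empty open set $W$, some
element of $A(F)$ of order three is supported in $W$.

(2) The orbits of $A(F)$ are those of $\f$. Moreover, $A(F)$ can move any
finite subset of an orbit into any non-empty open set $W$.

(3) Let $x\neq x'$. As $t$ runs over the involutions in $A(F)$ that are the
identity near $x$, the points $t(x')$ form a dense subset of $X$.
\end{corollary}
{\it Proof.} We apply Lemma \ref{Extension}. For (1) and the first claim of
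(2), permute three points of an orbit cyclically. For the second claim,
enlarge the finite set by sufficiently many points of its orbit lying in $W$,
and take a permutation that moves the original set into $W$. If it is odd,
follow it by a transposition of two points of $W$. For (3), let $z\neq x,x'$
be any point in the orbit of $x'$. Take two further points $u,v\neq x$ of
this orbit, and extend $(x'\,z)(u\,v)$ with support in a clopen set that
omits $x$. \hfill$\square$

\medskip
The next lemma will be used only in Section \ref{Section_Commutator}. We
prove it by the classical exhaustion argument.

\begin{lemma}[Glasner and Weiss \cite{gw}]\label{Comparison} Let $B$ and $C$
be non-empty clopen sets with $\mu(B)<\mu(C)$ for all $\mu\in\M$. Then there
is an embedding of $B$ with image in $C$.
\end{lemma}
{\it Proof.} For $k=0,1,\ldots$ define the clopen sets
$$B_k=\Big(B\setminus\bigcup_{j<k}B_j\Big)\cap
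\f^{-k}\Big(C\setminus\bigcup_{j<k}\f^j(B_j)\Big).$$
They are disjoint, and the sets $\f^k(B_k)$ are disjoint subsets of $C$. If
the $B_k$ cover $B$, then finitely many of them do, and we put $s=\f^k$ on
$B_k$.

Suppose instead that some $x\in B$ lies in no $B_k$. Whenever $k\geq0$ and
$\f^k(x)\in C$, there is then $j<k$ with $\f^{k-j}(x)\in B_j$. The map
$k\mapsto k-j$ is injective, since the point $\f^{k-j}(x)$ determines $j$.
Hence each segment $x,\f(x),\ldots,\f^{n-1}(x)$ visits $B$ at least as often
as $C$. A weak$^*$ limit point of the uniform measures on these segments is a
measure $\mu\in\M$ with $\mu(B)\geq\mu(C)$, a contradiction. \hfill$\square$

\section{Simplicity of commutator subgroups}\label{Section_Commutator}

We first identify $D(F)$ with $A(F)$. As in \cite[Lemma 3.2]{bm}, which
follows Fathi \cite{fathi} (see also \cite{liao}), we correct a homeomorphism
on one small set at a time. Here each correction is a product of two
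$3$-cycles passing through a fixed set $U$. For almost finite groupoids, the
resulting factorization, with $D(F)$ in place of $A(F)$, appears in
\cite[Lemma 2.9]{matui:2026}.

\begin{lemma}\label{Localization} For every $g\in F$ and every non-empty
clopen set $U$, the coset $A(F)g$ contains an element supported in $U$.
Consequently, $A(F)=D(F)$.
\end{lemma}
{\it Proof.} Every point has a clopen neighborhood with four disjoint
$\f$-translates in $U$. So $X\setminus U$ can be partitioned into non-empty
clopen sets $B_1,\ldots,B_m$ with $4\mu(B_i)\leq\mu(U)$ for all $\mu\in\M$.

Suppose that $g$ is the identity on $Z=B_1\cup\ldots\cup B_{i-1}$, and put
$B=B_i$. We have $\mu(U\setminus g(B))\geq\mu(U)-\mu(B)>2\mu(B)$ for all
$\mu\in\M$. Two applications of Lemma \ref{Comparison} give embeddings $s,t$
of $B$ with disjoint images in $U\setminus g(B)$. Consider the $3$-cycles
$$a=(\id|B,\,s,\,t),\qquad b=(g|B,\,s,\,t).$$
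Both are the identity on $Z$, since $Z$ is disjoint from $B$, $g(B)$, and
$U$. On $B$ we have $bg=s=a$. Thus $a^{-1}bg$ is the identity on $Z\cup B$,
and the first claim follows by induction on $i$.

Now take disjoint non-empty clopen sets $U$ and $V$. Any two elements of
$F/A(F)$ have representatives supported in $U$ and in $V$, respectively, so
they commute. Hence $D(F)\subseteq A(F)$. \hfill$\square$

\medskip
It remains to apply the standard double commutator argument, as in
\cite[Theorem 4.1]{nekrashevych}.

\begin{theorem}\label{Simplicity} Let $F$ be $[\f]$ or $[[\f]]$. Every
non-trivial subgroup $H$ of $F$ normalized by $D(F)$ contains $D(F)$. In
particular, $D(F)$ is simple and lies in every non-trivial normal subgroup
of $F$.
\end{theorem}
{\it Proof.} By Lemma \ref{Localization}, we need to show that $H$ contains
every $3$-cycle $\sigma=(s_1,s_2,s_3)$. Let $B$ be the domain of the $s_i$.
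For a non-empty clopen set $V\subseteq B$, put
$\sigma_V=(s_1|V,s_2|V,s_3|V)$. Then $\sigma$ is the product of the
$\sigma_V$ over any clopen partition of $B$. By compactness, it suffices to
fix $x\in B$ and prove that $\sigma_V\in H$ for all $V$ contained in a small
neighborhood of $x$.

Choose powers $s_4,s_5$ of $\f$ such that $s_1(x),\ldots,s_5(x)$ are
distinct. Take $f\in H$ and a non-empty open set $W$ with
$f(W)\cap W=\emptyset$. After conjugating $f$ by an element of $A(F)$, we
may assume that $W$ contains these five points (Corollary \ref{Supply}(2)).
If $V$ lies in a small neighborhood of $x$, then $s_1(V),\ldots,s_5(V)$ are
disjoint subsets of $W$. Since $(1\,2\,3)=[(1\,3\,2),(1\,2)(4\,5)]$, formula
(\ref{hat}) gives $g,h\in A(F)$ supported in $W$ with $\sigma_V=[g,h]$.

The element $k=fg^{-1}f^{-1}$ is supported in $f(W)$, so it commutes with
$h$. As $g$ and $h$ normalize $H$, we obtain $gk=[g,f]\in H$ and
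$\sigma_V=[g,h]=[gk,h]\in H$. \hfill$\square$

\section{Orbit equivalence and flip conjugacy}\label{Section_Flip}

This section is independent of the preceding one. For $i=1,2$, let
$(X_i,\f_i)$ be a Cantor minimal system, let $F_i$ be $[\f_i]$ or $[[\f_i]]$,
and let $\Gamma_i$ be any group with
$$A(F_i)\subseteq\Gamma_i\subseteq F_i.$$
All the groups in (II) and (III) are of this kind. Note that if $b$ has order
three and $b(V)\cap V=\emptyset$, then $V$, $b(V)$, $b^2(V)$ are pairwise
disjoint.

\begin{lemma}\label{TwoThree} Let $\alpha:\Gamma_1\to\Gamma_2$ be an
isomorphism and let $U\subseteq X_1$ be clopen. Suppose that $b\in\Gamma_1$
has order three and is supported in $U$, and that $t\in\Gamma_1$ is an
involution equal to the identity on $U$. Then $\alpha(t)$ fixes every point
moved by $\alpha(b)$.
\end{lemma}
{\it Proof.} Put $\beta=\alpha(b)$ and $\tau=\alpha(t)$, and let
$\beta(y)\neq y$. Take a clopen neighborhood $V$ of $y$ with
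$\beta(V)\cap V=\emptyset$. Let $\beta_V$ be equal to $\beta$ on
$V\cup\beta(V)\cup\beta^2(V)$ and to the identity elsewhere. This is a
$3$-cycle, so it lies in $\Gamma_2$. Put $c=\alpha^{-1}(\beta_V)$.

If $\eta\in\Gamma_2$ commutes with $\beta$, then
$\eta\beta_V\eta^{-1}=\beta_{\eta(V)}$. This element commutes with $\beta_V$,
since on every $\beta$-orbit each of the two acts as $\beta$ or as the
identity. Therefore
\begin{equation}\label{commute}
c\mbox{ commutes with }hch^{-1}\mbox{ whenever }h\in\Gamma_1
\mbox{ commutes with }b.
\end{equation}

We claim that $c$ is supported in $U$. Otherwise there is a non-empty open
set $W\subseteq X_1\setminus U$ with $W$, $c(W)$, $c^2(W)$ disjoint. By
Corollary \ref{Supply}(1), some $h\neq\id$ in $\Gamma_1$ is supported in $W$.
It commutes with $b$. But for $w\in\supp(h)$ we have
$$(hch^{-1})c(w)=c^2(w)\neq c^2h^{-1}(w)=c(hch^{-1})(w),$$
contrary to (\ref{commute}).

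It follows that $t$ commutes with $c$. Hence $\tau$ preserves
$\supp(\beta_V)=V\cup\beta(V)\cup\beta^2(V)$. Letting $V$ shrink to $y$, we
find that $\tau(y)=\beta^j(y)$ for some $j\in\{0,1,2\}$. Since $\tau$ commutes
with $\beta$, we get $y=\tau^2(y)=\beta^{2j}(y)$, and so $j=0$.
\hfill$\square$

\begin{theorem}\label{Spatial} For every isomorphism
$\alpha:\Gamma_1\to\Gamma_2$ there is a homeomorphism $\rho:X_1\to X_2$ such
that $\alpha(g)=\rho g\rho^{-1}$ for all $g\in\Gamma_1$.
\end{theorem}
{\it Proof.} For $x\in X_1$, let $I_x$ be the set of involutions in
$\Gamma_1$ that are the identity near $x$. Put
$$R=\{(x,y)\in X_1\times X_2:\ \alpha(t)(y)=y\mbox{ for all }t\in I_x\}.$$

(1) {\it $R$ is a proper closed subset of $X_1\times X_2$, invariant under
$g\times\alpha(g)$ for all $g\in\Gamma_1$.} Its complement is the union, over
all involutions $t$, of the open sets $\{x:t\in I_x\}\times\supp(\alpha(t))$.
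By Corollary \ref{Supply}(3), these are not all empty. Invariance follows
from $I_{g(x)}=gI_xg^{-1}$.

\smallskip
(2) {\it $R$ is non-empty.} Fix $x\in X_1$. Any $t_1,\ldots,t_n\in I_x$ are
the identity on a common clopen neighborhood $U$ of $x$. Take $b\in\Gamma_1$
of order three supported in $U$. By Lemma \ref{TwoThree}, a point moved by
$\alpha(b)$ is fixed by $\alpha(t_1),\ldots,\alpha(t_n)$. By compactness, some
point of $X_2$ is fixed by all of $\alpha(I_x)$.

\smallskip
(3) {\it Each fiber $R_y=\{x:(x,y)\in R\}$ is a single point.} The sets
$\{y:R_y\neq\emptyset\}$ and $\{y:R_y=X_1\}$ are closed and
$\Gamma_2$-invariant. The first is non-empty and the second is proper. Since
all $\Gamma_2$-orbits are dense, $\emptyset\neq R_y\neq X_1$ for every $y$.
Suppose that $R_y$ contains distinct points $x$ and $x'$. For $t\in I_x$, the
map $\alpha(t)$ fixes $y$, so $t(x')\in R_y$ by invariance. These points are
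dense by Corollary \ref{Supply}(3). Thus $R_y=X_1$, a contradiction.

\smallskip
Write $R_y=\{\pi(y)\}$. The map $\pi:X_2\to X_1$ has a closed graph, so it is
continuous, and $\pi\alpha(g)=g\pi$ by (1). The same argument for
$\alpha^{-1}$ gives a continuous map $\rho:X_1\to X_2$ with
$\rho g=\alpha(g)\rho$. Then $\pi\rho$ commutes with $\Gamma_1$, so
$\pi\rho(x)$ is fixed by all of $I_x$. Corollary \ref{Supply}(3) forces
$\pi\rho(x)=x$. By symmetry, $\rho\pi=\id$ as well. \hfill$\square$

\begin{remark} Lemma \ref{Extension}, Corollary \ref{Supply}, and the last
two proofs apply to any group $F$ of homeomorphisms of a Cantor set that acts
minimally and contains every homeomorphism locally equal to its elements. One
only replaces the powers of $\f$ by elements of $F$. So the argument also
proves spatial realization for full groups of arbitrary minimal groupoids of
germs over a Cantor set, a result due to Rubin \cite{rubin} and Matui
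\cite{matui:2015}. It does not give Rubin's theorem in general, because it
relies on $3$-cycles.
\end{remark}

\begin{definition} The systems $(X_1,\f_1)$ and $(X_2,\f_2)$ are {\it orbit
equivalent} if some homeomorphism $X_1\to X_2$ carries the $\f_1$-orbits onto
the $\f_2$-orbits. They are {\it flip conjugate} if some homeomorphism
conjugates $\f_1$ to $\f_2$ or to $\f_2^{-1}$.
\end{definition}

\begin{theorem}\label{OrbitEquivalence} Two Cantor minimal systems
$(X_1,\f_1)$ and $(X_2,\f_2)$ are orbit equivalent if and only if
$D([\f_1])\cong D([\f_2])$.
\end{theorem}
{\it Proof.} An orbit equivalence conjugates $[\f_1]$ onto $[\f_2]$, and
hence $D([\f_1])$ onto $D([\f_2])$. Conversely, if these groups are
isomorphic, Theorem \ref{Spatial} gives a homeomorphism that carries the
orbits of one onto the orbits of the other. By Corollary \ref{Supply}(2),
these are the orbits of $\f_1$ and $\f_2$. \hfill$\square$

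\medskip
For flip conjugacy we need Boyle's theorem, as do \cite{gps} and \cite{bm}.
The count of half-orbits in the proof below is the one in Katznelson's proof
of Belinskaya's theorem (see the appendix of \cite{cjlt}, and compare
\cite{bt}).

\begin{lemma}[Boyle \cite{boyle}]\label{Boyle} Let $\f$ and $\psi$ be minimal
homeomorphisms of a Cantor set $X$ with $\psi\in[[\f]]$ and $\f\in[[\psi]]$.
Then they are flip conjugate.
\end{lemma}
{\it Proof.} The two maps have the same orbits. Define $c(x,n)$ by
$\psi^n(x)=\f^{c(x,n)}(x)$. This function is continuous in $x$, and
$n\mapsto c(x,n)$ is a bijection of $\mathbb Z$. Let $K$ bound the absolute
values of the exponents that express $\psi$ through $\f$ and $\f$ through
$\psi$. Then
$$|c(x,n+1)-c(x,n)|\leq K\quad\mbox{and}\quad|c(x,n)|\geq|n|/K.$$
So $c(x,n)$ has a constant sign $\e(x)$ for $n>K^2$. It also has a constant
sign for $n<-K^2$, which is $-\e(x)$ by surjectivity. The function $\e$ is
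continuous, and it is $\psi$-invariant because
$c(\psi(x),n)=c(x,n+1)-c(x,1)$. Hence it is constant. Replacing $\psi$ by
$\psi^{-1}$ if necessary, we assume that it is positive.

The half-orbits $P(x)=\{\f^n(x):n\geq0\}$ and $Q(x)=\{\psi^n(x):n\geq0\}$ can
now differ only at points $\psi^n(x)$ with $|n|\leq K^2$. The integer
$$k(x)=|P(x)\setminus Q(x)|-|Q(x)\setminus P(x)|$$
is determined by the values $c(x,n)$ with $|n|\leq K^2$, so it is continuous
in $x$. Passing from $x$ to $\psi(x)$ removes one point from $Q(x)$ and
$c(x,1)$ points from $P(x)$, where a negative number means that points are
added. Thus
$$k(\psi(x))=k(x)-c(x,1)+1.$$
This says that the continuous map $h(x)=\f^{k(x)}(x)$ satisfies $h\psi=\f h$.
As $h(\psi^n(x))=\f^n(h(x))$, the map $h$ sends each orbit bijectively onto
itself. It is therefore a homeomorphism. \hfill$\square$

\begin{theorem}\label{FlipConjugacy} For Cantor minimal systems $(X_1,\f_1)$
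and $(X_2,\f_2)$, each of the following conditions is equivalent to flip
conjugacy:

(1) $D([[\f_1]])\cong D([[\f_2]])$;

(2) $[[\f_1]]_0\cong[[\f_2]]_0$;

(3) $[[\f_1]]\cong[[\f_2]]$.
\end{theorem}
{\it Proof.} None of the three groups changes when $\f$ is replaced by
$\f^{-1}$, so flip conjugacy implies (1)--(3).

Conversely, let $\Gamma_1\cong\Gamma_2$ be any of the three pairs. By Theorem
\ref{Spatial}, after conjugating $\f_1$ we may assume that $X_1=X_2$ and
$\Gamma_1=\Gamma_2$. On a small clopen neighborhood $V$ of any point, $\f_1$
agrees with the $3$-cycle $(\id|V,\f_1|V,\f_1^2|V)$, which lies in
$\Gamma_1=\Gamma_2\subseteq[[\f_2]]$. Hence $\f_1\in[[\f_2]]$. By symmetry
$\f_2\in[[\f_1]]$, and Lemma \ref{Boyle} applies. \hfill$\square$

\end{document}
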